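\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{Hellinger distance and uniqueness in law for path-dependent L\'evy driven SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent
\textbf{Abstract.} We find the H\"older regularity needed for uniqueness in law of a stochastic differential equation whose coefficients depend on the past, when the noise is non-degenerate and of stable type with index $\alpha\in(0,2]$. Uniqueness holds if, for the uniform norm, the drift has exponent at least $(2-\alpha)/(2+\alpha)$ and the scale coefficient has exponent at least $\alpha/(2+\alpha)$. It can fail below either value. Above these exponents, a pure jump delay equation has at most one stationary law. The proofs compare the equation with an Euler scheme by tensorising a Hellinger estimate for a single jump.

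\noindent
\textbf{MSC $2020$}. 60H10, 34K50, 60G51, 60G30.

\noindent
\textbf{Key words}: uniqueness in law, Hellinger distance, stable process, stochastic delay equation, generalized coupling.
\end{quote}

\section{Introduction}

Let $L$ be a $d$-dimensional L\'evy process of stable type with index $\alpha\in(0,2]$. The subject of this paper is the equation
\begin{equation}\label{E:EDS}
X_t=X_0+\int_0^t b(s,X)\,ds+\int_0^t a(s,X)\,dL_s,
\end{equation}
where $X$ is prescribed on $[-1,0]$, the matrix $a$ is invertible, and $b(s,X)$, $a(s,X)$ are functionals of the path before time $s$. Delay equations are the main example. Lipschitz coefficients give a unique strong solution (Protter \cite{Protter}). If the coefficients depend only on the present position, the noise restores uniqueness in law under much weaker conditions, see Stroock and Varadhan \cite{SV} for Brownian motion. For stable noise, any positive H\"older exponent for $a$ and any positive exponent $\beta>1-\alpha$ for $b$ are enough (Kulik \cite{Kulik}), and the bound $1-\alpha$ cannot be lowered (Tanaka, Tsuchiya and Watanabe \cite{TTW}). These results rest on the Kolmogorov equation in $\R^d$, which is not available for \eqref{E:EDS}.

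For path-dependent equations, the closest earlier work is due to Kulik and Scheutzow \cite{KS}. They prove uniqueness in law for Brownian delay equations when $a$ is H\"older of order larger than $1/2$. Their generalized coupling adds a feedback drift to an approximating equation and removes it by Girsanov's theorem. Hamaguchi and Taguchi \cite{HT} obtain approximation rates in this way. Thresholds produced by this method need not be sharp: for the stochastic heat equation it gives $3/4$ (Han \cite{Han1}), whereas every positive exponent is now known to suffice (Han \cite{Han2}). To our knowledge, it was not known whether $1/2$ is optimal for delay equations, nor what regularity is needed for pure jump noise. In the latter case no change of measure can remove a drift. The same obstacle appears in long time. Hairer, Mattingly and Scheutzow \cite{HMS} showed that a non-degenerate Brownian delay equation has at most one invariant measure. With L\'evy noise, stationary solutions are constructed by Rei\ss, Riedle and van Gaans \cite{RRG}, but we know of no counterpart of the theorem of \cite{HMS}.

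We answer these questions here. Put
\begin{equation}\label{E:crit}
\beta_*=\frac{2-\alpha}{2+\alpha},\qquad \gamma_*=\frac{\alpha}{2+\alpha}.
\end{equation}
Uniqueness in law holds for all $\beta$-H\"older drifts and all $\gamma$-H\"older scale coefficients \emph{if and only if} $\beta\geq\beta_*$ and $\gamma\geq\gamma_*$ (Theorem \ref{T:Uniq} and Proposition \ref{P:Ex}). For $\alpha=2$ this says that the exponent $1/2$ of \cite{KS} is admissible and optimal, while $\beta_*=0$ agrees with Girsanov's theorem. For every $\alpha<2$, it shows that a bounded H\"older drift can destroy uniqueness in law even when the noise is additive. If $\alpha<2$, $\beta>\beta_*$ and $\gamma>\gamma_*$, we also prove that a delay equation has at most one stationary law, with no dissipativity or smallness condition (Theorem \ref{T:Stat}). This includes Lipschitz coefficients.

The method comes from Cl\'ement \cite{Clement}, who studies the approximation of smooth Markovian equations in total variation. She bounds a local Hellinger distance between the equation and a scheme, through an interpolation and a Malliavin weight, and then tensorises, so that local errors add up through their squares. We apply this idea to individual jumps and use it in place of Girsanov's theorem in the strategy of \cite{KS}. The exponents arise as follows. Suppose that the solution and the scheme must stay within distance $\delta$. Their scale coefficients differ by $\delta^\gamma$, so jumps smaller than $r=\delta^{1-\gamma}$ can be left alone. Each larger jump is modified so that the scheme lands on the solution. This relative change of order $\delta^\gamma$ costs $\delta^{2\gamma}$ in squared Hellinger distance, and there are about $r^{-\alpha}$ such jumps. The total cost $\delta^{2\gamma-\alpha(1-\gamma)}$ is bounded exactly when $\gamma\geq\gamma_*$. Between two such jumps the drift creates an error $\delta^\beta r^\alpha$, which for $\gamma=\gamma_*$ is at most $\delta$ exactly when $\beta\geq\beta_*$.

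At the critical exponents two more arguments are needed. We let $r$ shrink as the error approaches $\delta$, which avoids a logarithmic loss. The cost is then bounded but not small, and we conclude by an extremality argument. Transformations of the jump sizes go back to Bismut \cite{Bismut}, and the use of a jump to cancel the gap between two processes is familiar from the couplings of Luo and Wang \cite{LW}. Our examples use a recursion towards time zero in the spirit of Tsirelson \cite{Tsi}.

Section \ref{S:Not} contains the tensorisation inequality, the assumptions and the scheme. The local estimate and the resulting coupling are stated in Section \ref{S:Loc}. Section \ref{S:Main} gives the uniqueness theorems and the examples. The estimates of Section \ref{S:Loc} are proved in Section \ref{S:Proof}.

\section{Preliminaries and notation}\label{S:Not}

For two measures with densities $p,q$ with respect to $\nu$, let $H^2=\int(\sqrt p-\sqrt q)^2d\nu$. For probability measures, write $\Ent(P|Q)$ for the relative entropy. We use the classical inequalities
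\begin{equation}\label{E:ineq}
d_{TV}(P,Q)\leq H(P,Q)\leq \Ent(P|Q)^{1/2},\qquad
P(A)\leq\frac{\Ent(P|Q)+\log 2}{\log(1/Q(A))}.
\end{equation}
The noise satisfies the following assumption, for some constant $K\geq1$.

\medskip
\textbf{A}: either $\alpha=2$ and $L$ is a standard Brownian motion, or $\alpha\in(0,2)$ and $L$ has triplet $(0,0,F)$, where $F(dz)=f(z)dz$, $f$ is even and $\mathcal C^1$ outside the origin, and
$$
K^{-1}\leq |z|^{d+\alpha}f(z)\leq K,\qquad |z|\,|\nabla f(z)|\leq Kf(z).
$$Isotropic stable processes satisfy \textbf{A}. Singular L\'evy measures are not covered. For $\alpha<2$, let $\mu$ be the jump measure of $L$ and $\tilde\mu=\mu-dt\,F(dz)$. By symmetry, for every $r>0$,
\begin{equation}\label{E:Ito}
L_t=\int_0^t\!\!\int_{|z|\leq r}z\,\tilde\mu(ds,dz)+\int_0^t\!\!\int_{|z|>r}z\,\mu(ds,dz),
\end{equation}
and $r$ may be replaced by a predictable process bounded away from zero.

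The next statement plays the role of the tensorisation inequality for Markov chains in \cite[Proposition 2.1]{Clement}. It belongs to the classical theory of Hellinger processes \cite[Chapter IV]{JS}.

\begin{prop}\label{P:Tenso}
Let $\alpha<2$ and $r_0>0$. Let $\rho_t(z)$ be predictable with values in $[1/2,2]$, equal to $1$ for $|z|\leq r_0$, and such that $\int(\rho_t-1)dF=0$. Put $Z_t=\prod_{s\leq t}\rho_s(\Delta L_s)$. Then $\PP'=Z_T\PP$ is a probability equivalent to $\PP$, under which $\mu$ has compensator $\rho_t(z)F(dz)dt$ on $[0,T]$. Moreover, with a numerical constant $C$,
$$
\Ent(\PP|\PP')\leq C\,\E\int_0^TH^2(F,\rho_tF)\,dt,\qquad
\Ent(\PP'|\PP)\leq C\,\E'\int_0^TH^2(F,\rho_tF)\,dt .
$$
\end{prop}

\begin{proof}
We have $dZ_t=Z_{t-}\int(\rho_t-1)\tilde\mu(dt,dz)$, and $0<Z_t\leq2^{N_t}$, where the Poisson process $N$ counts the jumps larger than $r_0$. So $Z$ is a positive martingale, and the compensator is given by \cite[Theorem III.3.17]{JS}. Compensating the sum $\log Z_T$ under each measure and using $\int(\rho_t-1)dF=0$, we get
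\begin{align*}
\Ent(\PP|\PP')&=\E\int_0^T\!\!\int(\rho_t-1-\log\rho_t)\,dF\,dt,\\
\Ent(\PP'|\PP)&=\E'\int_0^T\!\!\int(\rho_t\log\rho_t-\rho_t+1)\,dF\,dt.
\end{align*}
On $[1/2,2]$ both integrands are at most $C(\sqrt{\rho_t}-1)^2$.
\end{proof}

Let $\mathbb D$ be the space of c\`adl\`ag paths from $[-1,\infty)$ to $\R^d$, with the $\sigma$-field generated by the coordinates, and let $\|x\|_t=\sup_{-1\leq s<t}|x_s|$. The restriction of a path to $[-1,0]$ is its initial segment. For $\beta,\gamma\in[0,1]$ we consider two assumptions on the coefficients.

\medskip
$\mathbf{HR}(\beta,\gamma)$: $b$ and $a$ are measurable on $[0,\infty)\times\mathbb D$, with values in $\R^d$ and $\R^{d\times d}$, and their values at $(t,x)$ depend only on $(x_s)_{s<t}$. We have $|b(t,0)|+|a(t,0)|\leq K$ and $|a(t,x)^{-1}|\leq K$. Whenever $\|x-y\|_t\leq1$,
$$
|b(t,x)-b(t,y)|\leq K\|x-y\|_t^\beta,\qquad |a(t,x)-a(t,y)|\leq K\|x-y\|_t^\gamma .
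$$

$\mathbf{HD}(\beta,\gamma)$ (delay equations): $\mathbf{HR}(\beta,\gamma)$ holds with $\|x\|_t$ replaced by $\sup_{t-1\leq s<t}|x_s|$, and $(b,a)(t+s,x)=(b,a)(t,x_{s+\cdot})$ for all $s,t\geq0$.

\medskip
These assumptions imply linear growth, and they remain true when $\beta$ or $\gamma$ is decreased. A \emph{solution} is a weak solution: on some filtered space satisfying the usual conditions, $L$ is an $(\F_t)$-L\'evy process, $X$ is c\`adl\`ag and adapted with an $\F_0$-measurable initial segment, and \eqref{E:EDS} holds. If $\beta,\gamma>0$, the coefficients are continuous for the uniform norm and have linear growth, so a solution exists by the theorem of Jacod and M\'emin \cite{JM}. Our proofs do not use this fact.

We finally define the scheme. Its steps are exit times, as in Karandikar \cite{Kar}. Fix $\delta\in(0,1)$ and $\iota\in\{0,1\}$, and put $\delta_t=\delta e^{-\iota t}$. For $y\in\mathbb D$ let $\tau_0=0$ and
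$$
\tau_{k+1}=\inf\{t>\tau_k:|y_t-y_{\tau_k}|>\delta_t\}.
$$
Let $\pi(y)$ be equal to $y$ on $[-1,0]$ and to $y_{\tau_k}$ on $[\tau_k,\tau_{k+1})$, so that $|\pi(y)_t-y_t|\leq\delta_t$ for $t\geq0$. The Euler scheme with deterministic initial segment $\xi$ is
\begin{equation}\label{E:Euler}
\overline X_t=\xi_0+\int_0^tb(s,\pi(\overline X))\,ds+\int_0^ta(s,\pi(\overline X))\,dL_s .
\end{equation}
On $(\tau_k,\tau_{k+1}]$ the integrands are functions of time determined by the path up to $\tau_k$. Hence $\overline X$ is constructed explicitly, step by step. Linear growth excludes explosion, and the $\tau_k$ cannot accumulate because stochastic integrals of bounded processes have left limits. The increments of $L$ after $\tau_k$ are independent of $\F_{\tau_k}$, so by induction the law of $\overline X$ does not depend on the filtered space. We denote this law by $P_\delta$.

Below, $C$ and $c$ are positive constants that depend only on $d,\alpha,K,\gamma$ unless stated otherwise.

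\section{Local Hellinger estimate and coupling}\label{S:Loc}

Fix a $\mathcal C^1$ function $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The first result measures the cost of an affine change of the jumps larger than $r$.

\begin{thm}\label{T:Loc}
Assume \textbf{A} with $\alpha<2$. There is $\eta_0>0$, depending on $d$ and $K$, with the following property. Let $r>0$, $M\in\R^{d\times d}$ and $y\in\R^d$ satisfy $\eta:=|M|+|y|/r\leq\eta_0$. Then
$$
J(z)=z+\chi(|z|/r)(Mz+y)
$$
is a diffeomorphism of $\R^d$, and $\rho(z)=f(J(z))\det\nabla J(z)/f(z)$, $\rho(0)=1$, takes values in $[1/2,2]$ and equals $1$ for $|z|\leq r$. The image of $\rho F$ under $J$ is $F$, we have $\int(\rho-1)dF=0$, and
$$
H^2(F,\rho F)\leq C\eta^2r^{-\alpha}.
$$
\end{thm}

The second result compares an arbitrary solution with the scheme. It requires
\begin{equation}\label{E:cond}
\gamma_*\leq\gamma<1,\qquad \beta+\alpha(1-\gamma)\geq1 .
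\end{equation}
We set $\vartheta=2\gamma-\alpha(1-\gamma)\geq0$ and $\Lambda_p=\delta^p+\int_0^T\delta_t^p\,dt$.

\begin{thm}\label{T:Coup}
Assume \textbf{A} and \eqref{E:cond}. Assume either $\mathbf{HR}(\beta,\gamma)$ and $\iota=0$, or $\mathbf{HD}(\beta,\gamma)$ and $\iota=1$. There is $\delta_*>0$, depending on $d,\alpha,K,\gamma$, such that the following holds for $\delta\leq\delta_*$. Let $\xi$ be a deterministic segment, and let $X$ be a solution under $\PP$ with $\sup_{[-1,0]}|X-\xi|\leq\delta/2$. There is an adapted process $Y$ and, for each finite $T$ in the time interval of $X$, a probability $\PP'$ equivalent to $\PP$, such that:

(a) under $\PP'$, the process $Y$ has the law $P_\delta$ on $[-1,T]$;

(b) $\Ent(\PP|\PP')+\Ent(\PP'|\PP)\leq C\Lambda_\vartheta$;

(c) under both $\PP$ and $\PP'$, the probability that $|X_t-Y_t|>\delta_t$ for some $t\in[0,T]$ is at most $C\Lambda_1$.

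\noindent
The constant $C$ does not depend on $T$, $\delta$, $\xi$ or $X$.
\end{thm}

\begin{rem}\label{R:exp}
The pair $(\beta_*,\gamma_*)$ satisfies \eqref{E:cond}, with $\vartheta=0$. If $\beta>\beta_*$ and $\gamma>\gamma_*$, we can decrease $\gamma$ so that \eqref{E:cond} holds with $\vartheta>0$.
\end{rem}

Both theorems are proved in Section \ref{S:Proof}.

\section{Uniqueness: critical exponents and examples}\label{S:Main}

\subsection{Uniqueness in law}

\begin{thm}\label{T:Uniq}
Assume \textbf{A} and $\mathbf{HR}(\beta,\gamma)$ with $\beta\geq\beta_*$ and $\gamma\geq\gamma_*$. Let $\xi$ be a deterministic segment and $T<\infty$.

(i) All solutions of \eqref{E:EDS} on $[0,T]$ with initial segment $\xi$ have the same law.

(ii) Suppose also that \eqref{E:cond} holds, and take $\iota=0$. For every measurable functional $\Phi$ of the path on $[-1,T]$ that is bounded by $1$ and $1$-Lipschitz for the uniform norm,
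$$
|\E\Phi(X)-\E\Phi(\overline X)|\leq C(1+T)\,\delta^{\vartheta/2}.
$$
\end{thm}

\begin{rem}
For $\alpha=2$ the coefficients are often given on continuous paths only. If $\beta>0$, this makes no difference. Extend each entry by McShane's formula, using a countable dense set of continuous paths. The H\"older bounds are preserved up to a constant, and $a^{-1}$ stays bounded near continuous paths, which is all that the proof uses.
\end{rem}

\begin{proof}
Since $\vartheta<2$, part (ii) follows from Theorem \ref{T:Coup} and the first inequalities in \eqref{E:ineq}. For (i) we may assume $(\beta,\gamma)=(\beta_*,\gamma_*)$. Let $\mathcal S$ be the set of laws of solutions, on the Skorokhod space over $[-1,T]$, and suppose that it is not empty.

\underline{Uniform absolute continuity}. We use Theorem \ref{T:Coup} with $\iota=0$. As $\vartheta=0$, both entropies are bounded by $C_0=C(1+T)$, for all small $\delta$. Define a continuous non-decreasing function on $[0,1]$ by
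$$
\psi(u)=1\wedge\frac{C_0+\log2}{\log(1/u)},\qquad \psi(0)=0,\quad\psi(1)=1.
$$
Let $P,Q\in\mathcal S$. Let $\Gamma$ be a closed set and $\Gamma^\delta$ its closed $\delta$-neighbourhood for the Skorokhod distance, which is dominated by the uniform distance. For a solution with law $P$, (c), \eqref{E:ineq} and (a) give
$$
P(\Gamma)\leq\PP(Y\in\Gamma^\delta)+C_0\delta\leq\psi\big(P_\delta(\Gamma^\delta)\big)+C_0\delta .
$$
For a solution with law $Q$, we exchange the roles of the two measures:
$$
P_\delta(\Gamma^\delta)=\PP'(Y\in\Gamma^\delta)\leq\PP'(X\in\Gamma^{2\delta})+C_0\delta\leq\psi\big(Q(\Gamma^{2\delta})\big)+C_0\delta .
$$
Letting $\delta\to0$, we obtain
\begin{equation}\label{E:UAC}
P(\Gamma)\leq\psi\circ\psi\big(Q(\Gamma)\big),\qquad P,Q\in\mathcal S .
\end{equation}
By inner regularity this holds for all Borel sets $\Gamma$.

\underline{The martingale problem}. Take an odd truncation function. Under any $P\in\mathcal S$, the canonical process $x$ has initial segment $\xi$ and is a semimartingale on $[0,T]$ with drift $b(t,x)dt$. Its other non-zero characteristic is $aa^{\mathsf T}(t,x)dt$ if $\alpha=2$, and $dt$ times the image of $F$ under $a(t,x)$ if $\alpha<2$. Conversely, under any law with these properties, $\int a(t,x)^{-1}(dx_t-b(t,x)dt)$ has the deterministic characteristics of $L$. It is therefore a L\'evy process with the law of $L$, and $x$ is a solution. So $\mathcal S$ is the set of solutions of a semimartingale problem in the sense of \cite[Section III.2]{JS}.

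By \cite[Theorem II.2.42]{JS}, this problem says that $M^\varphi_t=\varphi(x_t)-\int_0^t\mathcal L_s\varphi\,ds$ is a local martingale for each $\varphi\in\mathcal C^2_b$, where $\mathcal L_s$ is the operator associated with the characteristics. Stopped at the exit time of $x$ from a ball, $M^\varphi$ is bounded. Hence $\mathcal S$ is defined by a family of constraints $\int\Psi\,dP=0$, with $\Psi$ bounded and measurable.

\underline{Extremality}. Fix $Q\in\mathcal S$. By \eqref{E:UAC}, the elements of $\mathcal S$ have densities with respect to $Q$, and these densities are uniformly integrable. By the previous step they form a convex and weakly closed subset of $L^1(Q)$. The Dunford--Pettis and Krein--Milman theorems give an extreme point $P^*$ of $\mathcal S$. We now apply \cite[Theorem III.4.29]{JS}: if $P^*$ is an extreme point of the set of solutions of a semimartingale problem, then any solution that is absolutely continuous with respect to $P^*$ equals $P^*$. By \eqref{E:UAC}, $\mathcal S=\{P^*\}$.
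\end{proof}

\subsection{Stationary solutions}

A solution on $[0,\infty)$ is stationary if the law of $(X_{t+s})_{s\geq-1}$ does not depend on $t\geq0$.

\begin{thm}\label{T:Stat}
Assume \textbf{A} with $\alpha<2$, and $\mathbf{HD}(\beta,\gamma)$ with $\beta>\beta_*$ and $\gamma>\gamma_*$. Then all stationary solutions of \eqref{E:EDS} have the same law.
\end{thm}

We do not know whether this remains true at the critical exponents. The proof uses an irreducibility property.

\begin{lem}\label{L:Irr}
Under the assumptions of Theorem \ref{T:Stat}, let $n\geq1$ and $\varepsilon\in(0,1)$. There is $c(n,\varepsilon)>0$ such that every solution with $\sup_{[-1,0]}|X|\leq n$ satisfies $\PP(\sup_{[1,2]}|X|\leq\varepsilon)\geq c(n,\varepsilon)$.
\end{lem}

\begin{proof}
Let $S=\inf\{t\geq0:|X_t|>n+1\}$. Up to time $S$ the coefficients are bounded by a constant $C_n\geq1$. For $r\in(0,1)$ and $\lambda>0$, put $y_t=a(t,X)^{-1}X_{t-}1_{\{t\leq S\}}$ and
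$$
B_t=\{z:|z|>r,\ |z+y_t|\leq2r\},\qquad
\rho_t(z)=1_{\{|z|\leq r\}}+\frac{\lambda\,1_{B_t}(z)}{\mathrm{vol}(B_t)f(z)} .
$$
The sets $B_t$ lie in a fixed ball and have volume at least $cr^d$. So $\rho$ and $\int(\rho_t-1)^2dF$ are bounded by constants depending on $n,r,\lambda$. The stochastic exponential $Z$ of $\int\!\!\int(\rho-1)d\tilde\mu$ is thus a non-negative martingale, with $\E Z_2^2\leq C(n,r,\lambda)$.

Under $\PP^*=Z_2\PP$, the jumps of $L$ larger than $r$ occur at the times of a Poisson process of intensity $\lambda$. Up to time $S$, each of them sends $X$ into the ball of radius $2C_nr$ centred at the origin. The other jumps contribute a martingale $N$, stopped at $S\wedge2$, with $\E^*\sup|N|^2\leq CC_n^2r^{2-\alpha}$. Let $D$ be the length of the longest subinterval of $[0,2]$ without a jump larger than $r$. For $r$ small and $\lambda$ large, depending on $n$ and $\varepsilon$, the event
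$$
2C_nr+C_nD+2\sup|N|<\varepsilon
$$
has $\PP^*$-probability at least $1/2$. On this event the first large jump comes before time $1$, $|X|<n+1$ until that jump, and $|X|<\varepsilon$ from then until time $2$. By the Cauchy--Schwarz inequality, its $\PP$-probability is at least $1/(4\E Z_2^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Stat}]
By Remark \ref{R:exp} we may assume \eqref{E:cond} and $\vartheta>0$. We take $\iota=1$ and $\xi=0$. Then $\Lambda_\vartheta\leq C\delta^\vartheta$ and $\Lambda_1\leq2\delta$ for every $T$. Let $X$ be any solution with $\sup_{[-1,0]}|X|\leq\delta/2$. Letting $T\to\infty$ in Theorem \ref{T:Coup}, we see that under $\PP$ the law of $Y$ on $\mathbb D$ is within $C\delta^{\vartheta/2}$ of $P_\delta$ in total variation. Also, $X_t-Y_t\to0$ with probability at least $1-C\delta$. Fix $\delta$ so that the sum of these two errors is at most $1/4$.

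Let $\varphi$ be bounded and Lipschitz, and let $s_1,\dots,s_k\geq-1$. For $u\in\R$, put
$$
m(x)=\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\varphi(x_{i+s_1},\dots,x_{i+s_k}),\qquad \Gamma=\{m>u\},\qquad p=P_\delta(\Gamma).
$$
The value $m(x)$ is unchanged by an integer time shift, and by adding to $x$ a path that tends to zero. Hence $|\PP(X\in\Gamma)-p|\leq1/4$ for the solutions just considered.

Now let $X$ be stationary, and put $A_j=\{\sup_{[j-1,j]}|X|\leq\delta/2\}$. For $A\in\F_j$ of positive probability, $X_{j+\cdot}$ is a solution under $\PP(\cdot\,|A)$. Taking $A\subset A_j$, we get
\begin{equation}\label{E:cond01}
|\PP(X\in\Gamma|\F_j)-p|\leq1/4\quad\mbox{a.s. on }A_j .
\end{equation}
In the same way, Lemma \ref{L:Irr} gives $\PP(A_{j+2}|\F_j)\geq c(n,\delta/2)$ on $\{\sup_{[j-1,j]}|X|\leq n\}$. By stationarity, $\liminf_j\sup_{[j-1,j]}|X|<\infty$ almost surely. The conditional Borel--Cantelli lemma then shows that $A_j$ occurs infinitely often, almost surely.

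Martingale convergence in \eqref{E:cond01} yields $|1_\Gamma(X)-p|\leq1/4$ almost surely. So $\PP(X\in\Gamma)$ is $1$ if $p>1/2$ and $0$ otherwise. As $u$ is arbitrary, $m(X)$ is almost surely a constant, which is the same for all stationary solutions. By Birkhoff's theorem this constant is $\E\varphi(X_{s_1},\dots,X_{s_k})$. The finite-dimensional distributions are therefore determined.
\end{proof}

\subsection{Examples}

We now show that neither exponent in Theorem \ref{T:Uniq} can be lowered, even for one-dimensional delay equations with bounded coefficients. Let $d=1$ and $\E e^{iuL_1}=e^{-c_0|u|^\alpha}$, where $\alpha\in(0,2]$ and $c_0>0$. Take the initial segment $\xi_s=1+s$.

\begin{prop}\label{P:Ex}
In each of the following cases, \eqref{E:EDS} has two strong solutions on $[0,1]$ whose laws are mutually singular.

(i) $0<\theta<\gamma_*$, $b=0$, and $a$ is a suitable functional with values in $[1/2,3/2]$ such that $\mathbf{HD}(1,\theta)$ holds.

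(ii) $\alpha<2$, $0<\theta<\beta_*$, $a=1$, and $b$ is a suitable bounded functional such that $\mathbf{HD}(\theta,1)$ holds.
\end{prop}

\begin{proof}
The coefficient will estimate the sign of its own perturbation from the recent increments, and then reproduce that sign. Constants in this proof may depend on $c_0$ and $\theta$.

\underline{The coefficient}. In case (i) put $\theta_*=\gamma_*$ and $\varphi=-\cos$. In case (ii) put $\theta_*=\beta_*$ and $\varphi=\sin$. Let $\omega=(2+\alpha)/(2\alpha)$, and choose an integer $N\geq3$ with $N\omega(\theta_*-\theta)\geq3$. For $k\geq2$, set
$$
h_k=2^{-Nk},\qquad \ell_k=2^{-k-3},\qquad s_k=2^kh_k^{1/2},\qquad \varepsilon_k=2^kh_k^{\omega\theta_*}.
$$
Thus $s_k=\varepsilon_k$ in case (i), and $s_k=\varepsilon_kh_k^{1-1/\alpha}$ in case (ii). Let $\psi_k$ be the tent function with support $I_k=[2^{-k-1},2^{-k+1}]$ and $\psi_k(2^{-k})=1$. Define
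\begin{align*}
S_k(t,x)&=\frac1{\ell_k}\int_{t-\ell_k}^t\varphi\Big(\frac{x_s-x_{s-h_k}}{h_k^{1/\alpha}}\Big)ds-\E\varphi(L_1),\\
\Theta_k&=\max\big(-1,\min(1,kS_k/s_k)\big),\\
G(t,x)&=\sum_{k\geq2}\varepsilon_k\,\psi_k(x_{t-1})\,\Theta_k(t,x).
\end{align*}
We take $a=1+G$ in case (i) and $b=G$ in case (ii). The Lipschitz constants of $\psi_k$ and $\Theta_k$ are at most $h_k^{-\omega}$. So the $k$-th term of $G$ has $\theta$-H\"older seminorm at most
$$
2\varepsilon_kh_k^{-\omega\theta}=2^{k+1}h_k^{\omega(\theta_*-\theta)}\leq2\cdot4^{-k}.
$$
Since also $\varepsilon_k\leq4^{-k}$, the coefficients have the stated properties. Note that $x_{t-1}=t$ for $t\in[0,1]$ when $x$ has initial segment $\xi$.

\underline{Two solutions near time zero}. Let $g=\sum_{k\geq2}\varepsilon_k\psi_k$. Define $X^\pm$ by $X^\pm=\xi$ on $[-1,0]$ and
$$
X^\pm_t=1+\int_0^t(1\pm g(s))\,dL_s\ \mbox{ in case (i)},\qquad
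X^\pm_t=1+L_t\pm\int_0^tg(s)\,ds\ \mbox{ in case (ii)}.
$$
Let $k\geq3$ and $t\in I_k$. The increments in $S_k(t,X^\pm)$ lie in $[2^{-k-2},2^{-k+1}]$, where $\varepsilon_{k+2}\leq g\leq\varepsilon_{k-1}$. The increment over $[s-h_k,s]$ contributes to $\E S_k(t,X^\pm)$ the amount
$$
e^{-c_0}-\exp\Big(-\frac{c_0}{h_k}\int_{s-h_k}^s(1\pm g)^\alpha\Big)
\qquad\mbox{or}\qquad
\pm e^{-c_0}\sin\Big(h_k^{-1/\alpha}\int_{s-h_k}^sg\Big)
$$
in cases (i) and (ii) respectively. The ratios $\varepsilon_{k+1}/\varepsilon_k$ are constant and $s_k\to0$. So there is $c_1>0$ such that $\pm\E S_k(t,X^\pm)\geq3c_1s_k$ for all large $k$ and all $t\in I_k$.

Up to an additive constant, $S_k(t,X^\pm)$ is an average, over an offset in $[0,h_k)$, of means of $\ell_k/h_k$ independent variables bounded by $1$. Jensen's inequality and Hoeffding's lemma give
$$
\PP\big(|S_k(t,X^\pm)-\E S_k(t,X^\pm)|>c_1s_k\big)\leq2\exp\Big(-\frac{c_1^2s_k^2\ell_k}{2h_k}\Big)=2\exp(-c_1^22^{k-4}).
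$$
The map $t\mapsto S_k(t,x)$ is $2/\ell_k$-Lipschitz, so it varies by at most $c_1s_k$ between neighbouring points of a grid of $C/s_k$ points in $I_k$. By a union bound and the Borel--Cantelli lemma, almost surely, $\pm S_k(t,X^\pm)\geq c_1s_k$ on $I_k$ for all large $k$. For such $k$ with $kc_1\geq1$, we have $\Theta_k(t,X^\pm)=\pm1$ on $I_k$. Hence the events
$$
\Omega_m^\pm=\{G(t,X^\pm)=\pm g(t)\mbox{ for all }t\in(0,2^{-m}]\}\in\F_{2^{-m}}
$$
increase to an event of probability one.

\underline{Continuation}. On $[2^{-m},1]$, along paths with initial segment $\xi$, only finitely many terms of $G$ are non-zero, so the coefficient is Lipschitz. By \cite[Chapter V, Theorem 7]{Protter}, there is a unique process $X^{\pm,m}$ that equals $X^\pm$ up to time $2^{-m}$ and solves the equation afterwards. On $\Omega_m^\pm$, pathwise uniqueness gives $X^{\pm,m'}=X^{\pm,m}$ for all $m'\geq m$. The limit in $m$ is thus a strong solution on $[0,1]$ that coincides with $X^\pm$ near time zero. Along it, $\Theta_k(2^{-k},\cdot)\to\pm1$ almost surely. The two laws are therefore singular.
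\end{proof}

\section{Interpolation, Malliavin weight and construction of the coupling}\label{S:Proof}

\subsection{Proof of Theorem \ref{T:Loc}}

Let $v(z)=\chi(|z|/r)(Mz+y)$. This field vanishes for $|z|\leq r$, and it satisfies $|v(z)|\leq\eta|z|$ and $|\nabla v|\leq C\eta$. For $\eta_0$ small, the interpolating maps $J_u(z)=z+uv(z)$, $0\leq u\leq1$, are therefore diffeomorphisms, with $|J_u(z)|\geq|z|/2$. For $z\neq0$,
$$
\partial_u\log\big(f(J_u(z))\det\nabla J_u(z)\big)
=\frac{\nabla f}{f}(J_u(z))\cdot v(z)+\mathrm{tr}\big(\nabla J_u(z)^{-1}\nabla v(z)\big).
$$
The right-hand side is the Malliavin weight $\mathrm{div}(fv_u)/f$ of the field $v_u=v\circ J_u^{-1}$, evaluated at $J_u(z)$. By \textbf{A} it is bounded by $C\eta$, because the factor $|z|$ in the bound on $v$ compensates the singularity of $\nabla f/f$. Integrating in $u$, we obtain
$$
|\log\rho(z)|\leq C\eta\,1_{\{|z|>r\}}.
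$$
So $\rho\in[1/2,2]$ for $\eta_0$ small, and $H^2(F,\rho F)\leq C\eta^2F(|z|>r)\leq C\eta^2r^{-\alpha}$. The change of variables formula shows that $J$ maps $\rho F$ to $F$. Since $J$ fixes the closed ball of radius $r$ pointwise, it maps the complement onto itself. Hence $\rho F$ and $F$ give the same finite mass to that complement, that is, $\int(\rho-1)dF=0$. \qed

\subsection{Notation for the proof of Theorem \ref{T:Coup}}

The process $Y$ will solve \eqref{E:Euler} with $L$ replaced by a modified noise $L'$. Put $m=\max(1,1/\alpha)$ and $q=6m/\gamma$, and define
$$
U_t=\frac{X_t-Y_t}{\delta_t},\qquad w_t=1-|U_t|^2,\qquad V(u)=(1-|u|^2)^{-q},
$$
$$
\zeta=\inf\{t\geq0:w_t\leq\delta_t^{3/q}\}.
$$
The noise is modified only up to time $\zeta$. As $|U_0|\leq1/2$, we have $\zeta>0$ for small $\delta$. Write
$$
\bar a_t=a(t,\pi(Y)),\qquad \hat a_t=a(t,X)-\bar a_t,\qquad \hat b_t=b(t,X)-b(t,\pi(Y)).
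$$
For $0\leq s<\zeta$ we have $|X_s-\pi(Y)_s|\leq2\delta_s$, and for $s\leq0$ this difference is at most $\delta/2$. Under either set of assumptions, it follows that for $t\leq\zeta$ and $\delta\leq1/6$,
\begin{equation}\label{E:diff}
|\hat a_t|\leq C\delta_t^\gamma,\qquad
|\hat b_t|/\delta_t+\iota\leq C\delta_t^{-\alpha(1-\gamma)},\qquad
w_{t-}^m\geq\delta_t^{\gamma/2}.
\end{equation}
The second bound uses \eqref{E:cond}.

In the next two subsections we construct $L'$, $\PP'$ and a positive predictable process $\lambda_t$, such that $L'$ has the law of $L$ under $\PP'$. We also prove the following two estimates, for $\QQ\in\{\PP,\PP'\}$, with $\QQ^\dagger$ denoting the other measure. First, on $[0,\zeta\wedge T]$, the process $V(U_t)$ is bounded and is the sum of a $\QQ$-local martingale and $\int_0^t\mathcal A_s\,ds$, where
\begin{equation}\label{E:Lyap}
\mathcal A_t\leq C\delta_t^{-\alpha(1-\gamma)}-c\lambda_tV(U_{t-}).
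\end{equation}
Second,
\begin{equation}\label{E:cost}
\Ent(\QQ|\QQ^\dagger)\leq C\,\E_\QQ\int_0^{\zeta\wedge T}\delta_t^{2\gamma}\lambda_tV(U_{t-})\,dt .
\end{equation}

\subsection{The pure jump case}

\underline{Construction}. Let $\kappa\in(0,1)$, to be fixed below. For $t\leq\zeta$, put
$$
r_t=\kappa\,\delta_t^{1-\gamma}w_{t-}^m,\qquad \lambda_t=r_t^{-\alpha},\qquad
M_t=\bar a_t^{-1}\hat a_t,\qquad y_t=\bar a_t^{-1}(X_{t-}-Y_{t-}).
$$
Let $J_t$ and $\rho_t$ be given by Theorem \ref{T:Loc} with these parameters. For $t>\zeta$, let $J_t$ be the identity and $\rho_t=1$. Theorem \ref{T:Loc} applies when $\delta$ is small, depending on $\kappa$, because \eqref{E:diff} gives
\begin{equation}\label{E:eta}
\eta_t=|M_t|+|y_t|/r_t\leq C\kappa^{-1}\delta_t^\gamma w_{t-}^{-m}\leq C\kappa^{-1}\delta^{\gamma/2}.
\end{equation}
Define
$$
L'_t=L_t+\sum_{s\leq t}\big(J_s(\Delta L_s)-\Delta L_s\big).
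$$
On $[0,\zeta\wedge T]$ we have $r_t\geq r_0:=\kappa\delta_T^{1-\gamma/2}$. So only the finitely many jumps larger than $r_0$ can be changed before time $T$, and the definition is not circular. Between these jumps, $Y$ follows the recursion \eqref{E:Euler} driven by $L$. At such a jump, $J_t$ is computed from the strict past of $(X,Y)$. The process $Y$ obtained in this way does not depend on $T$.

Let $\PP'$ be given by Proposition \ref{P:Tenso}. Under $\PP'$, the jump measure of $L'$ has as compensator $dt$ times the image of $\rho_tF$ under $J_t$, which is $dt\,F(dz)$. The jumps smaller than $r_0$ and their compensator are unchanged, and $J_t$ preserves $\{|z|>r_0\}$. By \eqref{E:Ito}, $L'$ has under $\PP'$ the characteristics of $L$. It is thus an $(\F_t)$-L\'evy process on $[0,T]$ with the law of $L$.

\underline{Proof of \eqref{E:Lyap}}. Until $\kappa$ is fixed, the constants do not depend on it. Fix $t\leq\zeta\wedge T$ and write $U,w,r$ for $U_{t-},w_{t-},r_t$. When $L$ jumps by $z$, the choice of $M_t$ and $y_t$ sends the normalized error to
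\begin{equation}\label{E:jump}
\big(1-\chi(|z|/r)\big)\big(U+\hat a_tz/\delta_t\big).
\end{equation}
In particular it is reset to zero if $|z|>2r$. Since $m\geq1$, \eqref{E:diff} gives
$$
|\hat a_tz|/\delta_t\leq C\kappa w|z|/r .
$$
For $\kappa$ small and $|z|\leq2r$, this is at most $w/4$. On the ball of radius $w/4$ centred at $U$, we have $1-|u|^2\geq w/2$, and hence
\begin{equation}\label{E:DV}
|\nabla V|\leq CV(U)/w,\qquad |\nabla^2V|\leq CV(U)/w^2 .
\end{equation}
As $V$ is radial and increasing, a jump multiplies $V(U)$ by at most $2^q$. So $V(U_t)$ is bounded on $[0,\zeta\wedge T]$, the endpoint included.

Under $\QQ$, the compensator of $\mu$ is $\rho^*_t(z)F(dz)dt$, where $\rho^*_t$ is $1$ or $\rho_t$. In both cases $\rho^*_t\in[1/2,2]$, and $\rho^*_t=1$ on $\{|z|\leq r\}$. It\^o's formula, with \eqref{E:Ito} and \eqref{E:jump}, gives $\mathcal A_t=\mathcal A^1+\mathcal A^2+\mathcal A^3+\mathcal A^4$, where
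\begin{align*}
\mathcal A^1&=\nabla V(U)\cdot(\hat b_t/\delta_t+\iota U),\\
\mathcal A^2&=\int_{|z|\leq r}\big[V(U+\hat a_tz/\delta_t)-V(U)-\nabla V(U)\cdot\hat a_tz/\delta_t\big]F(dz),\\
\mathcal A^3&=\int_{r<|z|\leq2r}\big[V\big((1-\chi(|z|/r))(U+\hat a_tz/\delta_t)\big)-V(U)\big]\rho_t^*(z)F(dz),\\
\mathcal A^4&=(1-V(U))\int_{|z|>2r}\rho_t^*(z)F(dz).
\end{align*}
We have $\delta_t^{-\alpha(1-\gamma)}=\kappa^\alpha w^{m\alpha}\lambda_t$ and $m\alpha\geq1$. So \eqref{E:diff} and \eqref{E:DV} give $\mathcal A^1\leq C\kappa^\alpha\lambda_tV(U)$. By Taylor's formula,
$$
\mathcal A^2\leq C\kappa^2r^{-2}V(U)\int_{|z|\leq r}|z|^2F(dz)\leq C\kappa^2\lambda_tV(U).
$$
Removing the factor $1-\chi$ can only increase $\mathcal A^3$, so $\mathcal A^3\leq C\kappa\lambda_tV(U)$. Finally, the lower bound in \textbf{A} gives $\mathcal A^4\leq-c_2\lambda_t(V(U)-1)$ for some $c_2>0$.

We fix $\kappa$ so small that the first three terms add up to at most $c_2\lambda_tV(U)/2$. Then
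$$
\mathcal A_t\leq c_2\lambda_t\big(1-V(U)/2\big)\leq c_2\lambda_t1_{\{V(U)\leq4\}}-c_2\lambda_tV(U)/4 .
$$
If $V(U)\leq4$, then $w\geq4^{-1/q}$ and $\lambda_t\leq C\delta_t^{-\alpha(1-\gamma)}$. This proves \eqref{E:Lyap}.

\underline{Proof of \eqref{E:cost}}. By Theorem \ref{T:Loc}, \eqref{E:eta} and $q\geq2m$, for $t\leq\zeta$,
$$
H^2(F,\rho_tF)\leq C\delta_t^{2\gamma}w_{t-}^{-2m}\lambda_t\leq C\delta_t^{2\gamma}\lambda_tV(U_{t-}).
$$
Proposition \ref{P:Tenso} gives \eqref{E:cost}.

\subsection{The Brownian case}

Here we use a feedback drift as in \cite{KS}, with a gain that increases near the boundary. Put $\lambda_t=\delta_t^{-2(1-\gamma)}$ and
$$
L'_t=L_t+\int_0^tu_s\,ds,\qquad u_t=\lambda_tw_t^{-2}\,\bar a_t^{-1}(X_t-Y_t)1_{\{t\leq\zeta\}}.
$$
On each step of the scheme, $X-Y$ solves an ordinary differential equation with a given continuous forcing and a vector field that is Lipschitz up to time $\zeta$. So $Y$ is well defined. The control $u$ is bounded on $[0,T]$. By Girsanov's theorem, $L'$ is a Brownian motion on $[0,T]$ under the usual equivalent measure $\PP'$, and $\Ent(\QQ|\QQ^\dagger)=\frac12\E_\QQ\int_0^T|u_t|^2dt$. Since $\lambda_t\delta_t^2=\delta_t^{2\gamma}$ and $q\geq4$, we have $|u_t|^2\leq C\delta_t^{2\gamma}\lambda_tV(U_t)$, which gives \eqref{E:cost}.

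Up to time $\zeta$,
$$
dU_t=\big(\hat b_t/\delta_t+\iota U_t-\lambda_tw_t^{-2}U_t\big)dt+\delta_t^{-1}\hat a_t\,dL_t .
$$
Under $\PP'$ there is the additional drift $-\delta_t^{-1}\hat a_tu_t$, of norm at most $C\delta^\gamma\lambda_tw_t^{-2}|U_t|$. We have $\nabla V(U)=2qw^{-q-1}U$, $|\nabla^2V(U)|\leq Cw^{-q-2}$ and $|U|^2=1-w$. For $\delta$ small, \eqref{E:diff} therefore gives, under both measures,
$$
\mathcal A_t\leq\lambda_t\big(Cw_t^{-q-2}-q(1-w_t)w_t^{-q-3}\big)\leq C\lambda_t-\lambda_tw_t^{-q}.
$$
The last inequality holds because the term in $w^{-q-3}$ dominates as $w\to0$. This is \eqref{E:Lyap}. The boundedness of $V(U_t)$ on $[0,\zeta\wedge T]$ follows from continuity.

\subsection{End of the proof of Theorem \ref{T:Coup}}

Under $\PP'$, the process $Y$ solves \eqref{E:Euler} driven by a L\'evy process with the law of $L$. This gives (a).

Let $p>0$. The function $\delta_t^p$ is non-increasing and $V(U_0)\leq(4/3)^q$. Applying \eqref{E:Lyap} to $\delta_t^pV(U_t)$, with localization and Fatou's lemma, we obtain for $\QQ\in\{\PP,\PP'\}$
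\begin{multline*}
\E_\QQ\big[\delta_{\zeta\wedge T}^pV(U_{\zeta\wedge T})\big]+c\,\E_\QQ\int_0^{\zeta\wedge T}\delta_t^p\lambda_tV(U_{t-})\,dt\\
\leq C\delta^p+C\int_0^T\delta_t^{p-\alpha(1-\gamma)}dt .
\end{multline*}
For $p=2\gamma$ the right-hand side is at most $C\Lambda_\vartheta$, and \eqref{E:cost} gives (b). For $p=3$ it is at most $C\Lambda_1$, since $\alpha(1-\gamma)\leq2$. On $\{\zeta\leq T\}$, right continuity gives $\delta_\zeta^3V(U_\zeta)\geq1$, so $\QQ(\zeta\leq T)\leq C\Lambda_1$. On $\{\zeta>T\}$ we have $|X_t-Y_t|<\delta_t$ for all $t\in[0,T]$. This proves (c). \qed

\end{document}
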